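# Online Ramsey numbers of odd cycles versus connected graphs: beyond the golden ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Builder needs at least $m+(5n-19)/3$ rounds to force a red odd cycle or a blue connected graph with $n$ vertices and $m$ edges. This improves the bound $m+\varphi n-O(1)$ of Adamski and Bednarska-Bzdęga, where $\varphi$ is the golden ratio. We also prove that $\tilde r(C_3,P_n)\le 11n/4+O(1)$, which disproves their conjecture that $\tilde r(C_3,P_n)=3n-4$.

## 1. Introduction

In the online Ramsey game for graph families $\mathcal H_1,\mathcal H_2$, Builder draws one new edge of $K_{\mathbb N}$ in each round, and Painter colours it red or blue. The number $\tilde r(\mathcal H_1,\mathcal H_2)$ is the least number of rounds in which Builder can force a red member of $\mathcal H_1$ or a blue member of $\mathcal H_2$.

Let $\mathcal C_{\rm odd}$ be the family of odd cycles, and let $\mathrm{Con}_{n,m}$ be the family of connected graphs with exactly $n$ vertices and at least $m$ edges. The path $P_n$ has $n$ vertices. All constants in $O(1)$ terms are absolute.

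### Previous results

Cyman, Dzido, Lapinskas and Lo [3] implicitly proved $\tilde r(\mathcal C_{\rm odd},\mathrm{Con}_{n,m})\ge m+n-1$. Dybizbański, Dzido and Zakrzewska [4] proved $\tilde r(C_3,P_n)\le 4n-5$. To our knowledge, the best previous bounds are those of Adamski and Bednarska-Bzdęga [1]. With $\varphi=(1+\sqrt5)/2$ and $n\ge3$, they are

$$\tilde r(\mathcal C_{\rm odd},\mathrm{Con}_{n,m})\ge m+\varphi n-2\varphi+1\qquad\left(n-1\le m\le\tbinom n2\right),$$

$$\tilde r(C_3,P_n)\le 3n-4,$$

$$\tilde r(\mathcal C_{\rm odd},\mathrm{Con}_{n,m})\le 2m+n+O(\sqrt{m-n+1})\qquad\left(n-1\le m\le (n-1)^2/4\right).$$

They conjectured that $\tilde r(C_3,P_n)=3n-4$ for all $n\ge3$. Their lower bound is also the best known one for $\tilde r(C_k,P_n)$ and $\tilde r(C_k,C_n)$ with $k$ fixed and odd. Adamski, Bednarska-Bzdęga and Blažej [2] bounded these two numbers above by $3n+o(n)$.

### New results

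We improve the leading terms of all three bounds of [1].

**Theorem 1.** If $n-1\le m\le\binom n2$, then
$$\tilde r(\mathcal C_{\rm odd},\mathrm{Con}_{n,m})\ge m+\frac{5n-19}{3}.$$

**Theorem 2.** $\displaystyle \tilde r(C_3,P_n)\le \frac{11}{4}n+O(1)$.

**Theorem 3.** If $n\ge3$ and $n-1\le m\le (n-1)^2/4$, then
$$\tilde r(\mathcal C_{\rm odd},\mathrm{Con}_{n,m})\le m+\frac74n+2\sqrt{m-n+1}+O(1).$$

The bound in Theorem 1 exceeds the golden-ratio bound for all $n\ge85$. For every odd $k\ge 3$ it gives $\tilde r(C_k,C_n)\ge(8n-19)/3$, and $\tilde r(C_k,T)\ge(8n-22)/3$ for every tree $T$ on $n$ vertices.

Theorem 2 shows that the conjecture of [1] fails for all sufficiently large $n$. Together, Theorems 1 and 2 give
$$\frac{8n-22}{3}\le \tilde r(\mathcal C_{\rm odd},\mathrm{Con}_{n,n-1})\le\tilde r(C_3,P_n)\le\frac{11}{4}n+O(1).$$
The gap between the leading constants thus falls from $2-\varphi\approx0.382$ to $1/12$. We do not determine the exact constant.

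Theorems 1 and 3 show that $\tilde r(\mathcal C_{\rm odd},\mathrm{Con}_{n,m})=m+\Theta(n)$ in the range of Theorem 3, so the correct coefficient of $m$ is $1$.

The proofs are self-contained. From [1] we take the idea that Painter colours according to a bipartition, the simple Lemma 4 below, and the idea of adding edges inside a small part of a blue path in Section 5.

## 2. Painter's strategy: proof of Theorem 1

The bound is trivial for $n\le2$. Let $n\ge3$ and put $g=\lfloor (n+1)/3\rfloor$.

### The core

Painter keeps every component of the drawn graph split into two classes, with red edges between the classes and blue edges inside them. Hence no red odd cycle ever appears. Isolated vertices count as components. The *imbalance* of a component is the absolute difference of its class sizes.

She also maintains a *core* $K_1\cup K_2$, initially empty. It is a union of components, each having one class in $K_1$ and the other in $K_2$. A vertex of the core never changes sides. Components outside the core are called *loose*. Every loose component will have a red spanning tree and imbalance at most $3$.

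There are three kinds of new edge.

* If both ends lie in the core, or in the same loose component, the partition determines the colour.
* If the edge joins two loose components, Painter colours it red and combines their partitions accordingly. The new component has imbalance at most $6$. If its imbalance is at least $4$, she *adopts* it into the core, choosing which class goes to $K_1$.
* If the edge joins the core to a loose component, she *attaches* that component to the core, choosing which class goes to $K_1$. One choice makes the new edge red and the other makes it blue.

Adoptions and attachments are called *steps*. The *time* is the number of steps made so far.

Write $a+d$ and $a$, with $d\ge0$, for the class sizes of the component entering the core in a step. In an adoption, $a\ge1$ and $4\le d\le6$. In an attachment, $d\le3$, and $a\ge1$ unless the component is a single vertex. A step with $d>0$ *favours side $i$* if the larger class goes to $K_i$.

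Let $x_i=|K_i|$. Let $b_i$ be the total number of adoptions plus the number of attachments whose new edge is blue and lies in $K_i$.

A component with $h$ vertices brings a red spanning tree with $h-1$ edges into the core. If its step is not counted by $b_i$, it also brings an attaching edge that is not a blue edge inside $K_i$. Therefore

$$\text{at least }x_1+x_2-b_i\text{ drawn edges are not blue edges inside }K_i.\tag{1}$$

### The choice at each step

Put
$$G_1=x_1-x_2+b_1,\qquad G_2=x_2-x_1+b_2.$$
Call side $i$ *critical* when $G_i\ge g$. Painter uses two kinds of move.

* **Default move.** In an attachment, make the edge red. In an adoption, favour the side not favoured by the previous adoption. The first adoption may favour either side.
* **Protecting side $i$.** If $d>0$, favour the other side. If $d=0$, the step is an attachment; make the edge red.

Painter makes default moves until some side is critical. Label the sides so that side 2 is critical at that time, and call the time $t_2$. Let $t_1\ge t_2$ be the first time at which side 1 is critical. A time that never occurs is taken to be $\infty$. She continues as follows.

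* At times $t_2\le t<t_1$, she protects side 2 if it is critical, and otherwise makes the default move.
* At times $t\ge t_1$, she protects side 1 if it is critical, and otherwise makes the default move.

### Analysis

A step increases $G_i$ by at most $d+1\le7$. A step protecting side $i$ does not increase $G_i$: the change is at most $1-d$ if $d>0$, and is zero if $d=0$. Consequently

$$G_1\le g+6\ \text{ at all times},\qquad G_2\le g+6\ \text{ at all times }t\le t_1.\tag{2}$$

To control side 2 after time $t_1$, define
$$Z=x_1-b_1-2b_2,\qquad Y=x_2-b_1-b_2,\qquad L=x_1-b_2.$$
These satisfy
$$Y=Z+G_2,\qquad L=Y+G_1.$$
The following table gives lower bounds for their changes in one step.

| Step | $\Delta Z$ | $\Delta Y$ | $\Delta L$ |
|---|---:|---:|---:|
| red attachment | $0$ | $0$ | $0$ |
| blue attachment favouring side 1 | $0$ | $-1$ | $0$ |
| blue attachment favouring side 2 | $-2$ | $0$ | $-1$ |
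| adoption favouring side 1 | $2$ | $-1$ | $0$ |
| adoption favouring side 2 | $-2$ | $3$ | $0$ |

To verify the table, note the following.

* A red attachment changes neither $b_1$ nor $b_2$.
* A blue attachment of a single vertex to $K_i$ increases $x_i$ and $b_i$ by one.
* Any other blue attachment has $a,d\ge1$. It adds at least two vertices to the favoured side and at least one to the other, and it increases exactly one of $b_1,b_2$ by one.
* An adoption adds at least five vertices to the favoured side and at least one to the other. It increases both $b_1$ and $b_2$ by one.

Also, a blue attachment favouring one side occurs only when Painter is protecting the other side.

**Claim A.** $Z\ge-2$ at all times $t\le t_1$.

Initially $Z=0$, and none of the first $t_1$ steps protects side 1. So $Z$ can decrease only in default adoptions favouring side 2, and by at most $2$ each time. Unless such an adoption is the very first adoption, the previous adoption favoured side 1 and increased $Z$ by at least $2$. This proves the claim.

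**Claim B.** $Y\ge g-4$ at all times $t\ge t_2$.

Let $s$ be the last time in $[t_2,\min(t,t_1)]$ at which side 2 is critical. By Claim A, $Y=Z+G_2\ge g-2$ at time $s$. The next step decreases $Y$ by at most one.

None of the subsequent steps up to time $t$ protects side 2. Among them, only default adoptions favouring side 1 can decrease $Y$, each by at most one. Between any two of these there is an adoption favouring side 2, which increases $Y$ by at least $3$. So the subsequent steps decrease $Y$ by at most one in total, and the claim follows.

**Claim C.** $L\ge2g-5$ at all times $t\ge t_1$.

Whenever side 1 is critical, in particular at time $t_1$, Claim B gives $L=Y+G_1\ge2g-4$. By the table, $L$ can decrease only in a step protecting side 1, and then by at most one. Side 1 is critical just before such a step. This proves the claim.

Now suppose that a blue connected graph $H$ with $n$ vertices and at least $m$ edges has appeared. We count the drawn edges outside $H$.

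* If $H$ lies in a loose component, it lies in one class. The component then has at least $2n-3$ vertices, and hence at least $2n-4$ red edges.
* If $H$ lies in $K_i$ and $G_i\le g+6$, then (1) gives at least
$$x_1+x_2-b_i=2x_i-G_i\ge2n-g-6$$
edges outside $H$.
* By (2), the only remaining possibility is that $H$ lies in $K_2$ and $t>t_1$. Then (1) and Claim C give at least
$$x_2+L\ge n+2g-5$$
edges outside $H$.

Since $(n-1)/3\le g\le(n+1)/3$, each of these three bounds is at least $(5n-19)/3$. Adding the edges of $H$ proves Theorem 1. ∎

## 3. Tools for Builder

In Sections 3 and 4 we assume that Painter never completes a red triangle. If Builder is told to draw an edge that is already present, he simply reads its colour. A vertex is *fresh* if it has not been used before. For a path $A$, we write $|A|$ for its number of vertices. A single vertex counts as a blue path.

A pair of vertices is *safe* if it is a blue edge or if its vertices have a common red neighbour. A safe pair is blue once it is drawn.

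To *offer* a vertex $v$ to a blue path, Builder draws the edge from the last vertex of the path to $v$. If this edge is blue, $v$ is *accepted* and becomes the new last vertex. Otherwise $v$ is *rejected*.

A *block of weight $w$* consists of two disjoint blue paths, each with $w$ vertices, and a red edge joining an end of one to an end of the other. In particular, a red edge is a block of weight $1$.

**Lemma 4** (from [1]). Given a blue path and a disjoint block of weight $w$, Builder can extend the path by $w$ vertices in at most two rounds.

*Proof.* Join the last vertex of the path to both ends of the red edge. One of these two edges is blue. ∎

The next lemma lets Builder exploit any answer that is inconsistent with a bipartition.

**Lemma 5.** Suppose that $h$ disjoint blue paths together contain all vertices of some drawn cycle with an odd number of red edges. Then, within $3h+2$ rounds, Builder can obtain one blue path through all their vertices.

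*Proof.* We may assume $h\ge2$. Given three paths, Builder draws a triangle on one end of each. One of its edges is blue and joins two of the paths. So after at most $3(h-2)$ rounds two paths $A,B$ remain.

He next draws the at most four edges between ends of $A$ and ends of $B$. If one is blue, he is done. Otherwise the ends of $A$, if distinct, form a safe pair, and he draws this pair. He does the same for $B$. Now every vertex of $A$ is an end of a blue path spanning $V(A)$, and likewise for $B$. It therefore suffices to find any blue edge between $A$ and $B$.

The given cycle crosses between $V(A)$ and $V(B)$ an even number of times. Since it has an odd number of red edges, it contains a blue crossing edge or a red edge inside one of the two sets. In the second case Builder joins both ends of that red edge to a vertex of the other set. One of these two edges is blue.

The total number of rounds is at most $3(h-2)+4+2+2=3h+2$. ∎

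### Linking and repair

Let $A,B$ be disjoint blue paths with some red edge between them. Consider a list of pairwise disjoint *items* outside $A\cup B$, each of one of two types:

1. a vertex $u$, or a safe pair $(u,u')$, where $u$ has a red neighbour in $B$;
2. a safe pair $(u,u')$, where $u$ has a red neighbour $c$ that has a red neighbour in $A$, and $c$ lies outside $A$, $B$ and all items.

To *link* the list to $A$, Builder takes the items in order and offers $u$ to the growing path. If $u$ is accepted and the item is a pair, he also draws $uu'$ and appends $u'$. This costs at most one round per appended vertex.

If some $u$ is rejected, linking *fails* and stops. Let $A'$ be the extended path at that moment. The rejected edge lies on a cycle with exactly three red edges:

* For type 1, go from the last vertex of $A'$ through $u$ to $B$. Follow $B$ to the red edge between $B$ and $A$, cross it, and return along $A'$.
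* For type 2, go from the last vertex of $A'$ through $u$ and $c$ to $A$, and return along $A'$.

After a failure Builder makes a *repair*. He keeps $A'$, $B$, and the one-vertex paths $u$ and, for type 2, $c$. He *adds* further vertices, by extending $A'$ or by building new disjoint blue paths. Finally he joins all these paths by Lemma 5.

The *price* of the added vertices is the number of rounds used to build them into paths, plus $3$ for each new path. By Lemma 5, the repair takes at most the total price plus $O(1)$ rounds. A fresh vertex has price $3$, so any shortfall of $O(1)$ vertices can be made up at price $O(1)$.

A *gadget* is a triple $(c;u,u')$ of distinct vertices in which $cu$ is red and $(u,u')$ is safe. We call $c$ its *centre* and $(u,u')$ its *pair*. Below, *unused* means disjoint from all paths kept or built so far in the repair.

**Lemma 6.** During a repair the following hold.

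(a) Suppose that each of $s$ unused vertices has a red neighbour in $B$, and $s>p:=|B|$. Then $s-p$ of them can be added at price at most
$$(s-p)+\min\{s/2,\ s-p\}+2.$$

(b) An unused safe pair can be added at price at most $4$.

(c) From $h$ disjoint unused gadgets, at least $2h$ vertices can be added at price at most $3h+2$.

*Proof.* (a) Assign to each of the $s$ vertices a red neighbour in $B$. This splits them into $p$ classes, some possibly empty, and every pair inside a class is safe. Take vertices class by class, in decreasing order of class size, until $s-p$ have been taken. Make the vertices taken from each class into a blue path. If $\ell$ classes are used, the price is at most $s-p+2\ell$.

The $i$ largest classes contain at least $is/p$ vertices, so
$$\ell\le\lceil p(s-p)/s\rceil\le s/4+1.$$
The classes of size at least two contain at least $s-p$ vertices, so also $\ell\le\lceil(s-p)/2\rceil$. These two bounds give (a).

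(b) Draw the pair and use it as a new path.

(c) Offer the centres to $A'$ one at a time. If the centre $c$ of $(c;u,u')$ is rejected, then $c$ is a common red neighbour of $u$ and the last vertex of $A'$. Builder then appends $u$ and $u'$ immediately. Such a gadget gives two vertices for at most three rounds.

Suppose that $\alpha$ centres are accepted. Add the pairs of $\lceil\alpha/2\rceil$ of these gadgets using (b). These $\alpha$ gadgets then give at least $2\alpha$ vertices, at price at most $\alpha+4\lceil\alpha/2\rceil\le3\alpha+2$. ∎

We use linking in two situations.

**Lemma 7.** Let $A,B$ be disjoint blue paths with a red edge between them. Suppose that each of $s$ further vertices has a red neighbour in $B$. Then Builder can obtain a blue path with $|A|+s$ vertices within
$$\max\{s,\ 3s/2-|B|\}+O(1)$$
rounds.

*Proof.* Link the $s$ vertices to $A$. If this succeeds, it takes at most $s$ rounds.

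Suppose that it fails after $t$ vertices have been appended, leaving $s'=s-t-1$ unused vertices. If $s'\le|B|$, the repair needs no added vertices, and the total is at most $s+O(1)$. Otherwise add $s'-|B|$ vertices by Lemma 6(a). The total is then at most
$$t+3s'/2-|B|+O(1)\le3s/2-|B|+O(1).\qquad∎$$

**Lemma 8.** Let $P,Q$ be disjoint blue paths with a red edge between them, and let $|P|=N$. Suppose that there are $j\le N$ disjoint gadgets outside $P\cup Q$, each of whose centres has a red neighbour in $Q$. Suppose also that one of the following holds, with the additional vertices disjoint from the paths and gadgets.

(i) There is a set $R$ of $2N-j$ vertices, each with a red neighbour in $P$.

(ii) We have $|Q|\ge N$, and there are $N$ disjoint safe pairs, each containing a vertex with a red neighbour in $Q$.

Then, within $2N+j+O(1)$ rounds, Builder can obtain a blue path with $|Q|+2N+j$ vertices in case (i), and with $3N+j$ vertices in case (ii).

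*Proof.* In case (i), put $A=Q$ and $B=P$. Link first the vertices of $R$ and then the pairs of the gadgets.

In case (ii), put $A=P$ and $B=Q$. Link first the $N$ safe pairs and then the centres of the gadgets.

In both cases $|B|\ge N$, the items contain $2N+j$ vertices, and the goal is a path with $|A|+2N+j$ vertices. So we are done if linking succeeds.

Suppose that it fails after $t$ vertices have been appended. Since the repair includes $B$, it suffices to add $D=N+j-t$ vertices. If $D\le0$, the total is at most $t+O(1)\le 2N+j+O(1)$. Otherwise write $D=D_1+D_2$, where
$$D_1=\max\{N-j-t,\,0\}\le N-j,\qquad D_2=\min\{D,\,2j\}.$$

First, Builder can add $D_1$ vertices at price $2D_1+O(1)$ without using the gadgets. To see this, assume $D_1>0$. In case (i), $R$ has $2N-j-t-1=|B|+D_1-1$ unused vertices, and we apply Lemma 6(a). In case (ii), the unused pairs among the $N$ safe pairs contain $2N-t-2\ge D_1-2$ vertices, and we apply Lemma 6(b).

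Second, at least $D_2/2-1$ gadgets are unused. In case (i), if the failure occurred in $R$, all $j$ gadgets are unused. If it occurred later, then $(2N+j-t)/2-1\ge D/2-1$ gadgets are unused. In case (ii), $D>0$ gives $t<N+j\le2N$. So the failure occurred among the $N$ safe pairs, and all $j$ gadgets are unused. By Lemma 6(c), Builder can therefore add $D_2$ more vertices at price $3D_2/2+O(1)$.

Apart from an $O(1)$ term, the total number of rounds is at most
$$t+2D_1+\tfrac32D_2=N+j+D_1+\tfrac12D_2\le N+j+(N-j)+j=2N+j.\qquad∎$$

The paths produced by Lemmas 7 and 8 use only the vertices named in their hypotheses and fresh vertices. Any blocks held in reserve can therefore be appended afterwards.

## 4. Builder's strategy: proof of Theorem 2

Builder first collects disjoint red edges. Each of them can later extend a blue path by Lemma 4, or be turned into a gadget. He then grows two blue paths and finishes with whichever one Painter's answers make cheap enough.

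### Stage 1: collecting red edges

Builder maintains the following pairwise disjoint objects, all initially empty:

* a *stock* of $k$ disjoint red edges;
* a blue path $P$, where $p=|P|$ is divisible by $4$;
* at most one *spare* blue edge;
* a collection of blocks that have been *set aside*, of total weight $W$.

Put $N=\lceil(n-W)/4\rceil$; this value is updated whenever $W$ changes. While $k<2N$ and $p<N$, Builder performs the following iteration. Its last step is a cancellation in the spirit of the Boyer–Moore majority algorithm.

1. Draw an edge between two fresh vertices. If it is red, put it in the stock and end the iteration. If it is blue and there is no spare edge, make it the spare edge and end the iteration.
2. Join an end of this blue edge to an end of the spare edge, which ceases to be spare. If the joining edge is red, set aside the resulting block of weight $2$ and end the iteration. Otherwise we have a blue path $U$ with four vertices.
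3. If $P$ is empty, put $P=U$. Otherwise join the last vertex of $P$ to an end of $U$. If this edge is blue, append $U$ to $P$. If it is red, remove the last four vertices from $P$ and set them aside, together with $U$, as a block of weight $4$.

Charge one round to each stock edge, each vertex of $P$ and the spare edge. Charge three rounds to each block of weight $2$ and eight to each block of weight $4$. By induction these charges cover all rounds played. While the iterations continue we have $W<n$, $k<2N$ and $p<N$, so the charges are bounded and the stage terminates.

At the end of the game Builder will append the set-aside blocks by Lemma 4. Including those two rounds, a block of weight $2$ costs $5$ and a block of weight $4$ costs $10$. So all set-aside blocks together cost $5W/2$.

An iteration decreases $N$ by at most $1$, increases $k$ by at most $1$, and increases $p$ by at most $4$. Hence at the end of the stage
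$$N\ge0,\qquad k\le2N+2,\qquad p\le N+4,\qquad n\le W+4N\le n+3.$$
From now on $N$ is fixed. If $N=0$, Builder appends the set-aside blocks to a fresh vertex and wins in a total of $5n/2+O(1)$ rounds.

Assume $N\ge1$. Discard the spare edge, and discard $O(1)$ stock edges and end vertices of $P$ so that $k\le2N$ and $p\le N$. If $P$ is empty, replace it by a fresh vertex. We now have

$$k\le2N,\qquad1\le p\le N,\qquad\text{and}\quad k=2N\ \text{ or }\ p=N.\tag{3}$$

It suffices to obtain a blue path with $4N$ vertices, disjoint from the set-aside blocks, at cost at most $11N+O(1)$. Here *cost* means the $k+p$ rounds already charged plus all further rounds needed for this path. The whole game then lasts at most
$$\tfrac52W+11N+O(1)\le\tfrac{11}{4}n+O(1)$$
rounds.

### Stage 2: growing the first path

Builder offers fresh vertices to $P$ until one is rejected. We continue to write $p=|P|$. If $k+p$ reaches $4N$ before any rejection, he appends the stock by Lemma 4 and finishes at cost at most $3k+p\le8N$.

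Otherwise the first rejected vertex forms a one-vertex blue path $Q$. There is a red edge between $P$ and $Q$.

Let $R=\emptyset$ and write $r=|R|$. While $p<N$ and $r<2N$, Builder offers further fresh vertices to $P$ and puts the rejected ones in $R$.

At the end of this stage, the cost so far is at most $k+p+r+1$, and $k+p<4N$. If $r>0$, then $p<N$ held at the start of Stage 2. In that case $k=2N$ by (3), and we still have $p\le N$.

### Stage 3: finishing

**Case A: $r=2N$.** Here $k=2N$ and $p\le N$. Apply Lemma 7 with $A=Q$, $B=P$ and the vertices of $R$. It gives a blue path with at least $2N$ vertices within $3N-p+O(1)$ rounds. Appending the stock takes at most $4N$ rounds and adds $2N$ vertices. The cost is at most
$$(4N+p)+(3N-p)+4N+O(1)=11N+O(1).$$

**Case B: $r\le N$.** Here $p\ge N$. Builder offers fresh vertices to $Q$ and puts the rejected ones in a set $S$. Write $q=|Q|$ and $s=|S|$. He stops as soon as one of
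$$X_P=k+p+s,\qquad X_Q=k+q+r$$
equals $4N$. Initially both are at most $4N$, and each offer increases exactly one of them by one. So both are at most $4N$ when he stops.

The cost so far, together with $2k$ rounds for appending the stock at the end, is at most
$$3k+p+q+r+s=X_P+X_Q+k.$$

Suppose that $X_Q=4N$. Apply Lemma 7 with $A=Q$, $B=P$ and the vertices of $R$. Since $r\le N\le p$, it gives a path with $q+r=4N-k$ vertices within $r+O(1)$ rounds. After appending the stock, the cost is at most
$$8N+k+r+O(1)\le11N+O(1).$$

Suppose instead that $X_P=4N$. Then $k+s=4N-p\le3N$. Apply Lemma 7 with $A=P$, $B=Q$ and the vertices of $S$. It gives a path with $p+s=4N-k$ vertices, to which Builder appends the stock. Apart from an $O(1)$ term, the cost is at most the larger of
$$X_P+X_Q+k+s\le11N$$
and
$$X_P+X_Q+k+\tfrac32s-q=4N+r+2k+\tfrac32s\le5N+2(k+s)\le11N.$$

**Case C: $N<r<2N$.** Here $k=2N$ and $p=N$.

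Builder can turn a stock edge $xy$ into a gadget in one round, by drawing $xz$ for a fresh vertex $z$. If $xz$ is red, then $(x;y,z)$ is a gadget. If $xz$ is blue, then $(y;x,z)$ is a gadget.

He repeatedly removes an edge from the stock, turns it into a gadget, and offers the centre to $Q$. Let $a$ and $j$ be the numbers of accepted and rejected centres. He stops when $a=N$ or $j=2N-r$. Since $a\le N$ and $j\le2N-r<N$, the stock suffices. This takes $2(a+j)$ rounds, and now $|Q|=a+1$.

Apply Lemma 8 to $P$, $Q$ and the $j$ gadgets whose centres were rejected. If $j=2N-r$, condition (i) holds with the set $R$. If $a=N$, condition (ii) holds with the pairs of the gadgets whose centres were accepted. In either case Builder obtains a blue path with at least $2N+a+j$ vertices within $2N+j+O(1)$ rounds.

He then appends the remaining $2N-a-j$ stock edges and obtains a path with at least $4N$ vertices. The cost is at most
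$$(3N+r)+2(a+j)+(2N+j)+2(2N-a-j)+O(1)=9N+r+j+O(1).$$
Since $r+j\le2N$, this is at most $11N+O(1)$.

The three cases cover all values of $r$, and Theorem 2 follows. ∎

## 5. Additional blue edges: proof of Theorem 3

Builder first uses Theorem 2 to obtain a blue $P_n$. We may assume that the red graph is bipartite, since otherwise he has already won. Put
$$\ell=\min\left\{n,\ 3+\left\lceil2\sqrt{m-n+2}\,\right\rceil\right\}.$$
Then
$$\left\lfloor(\ell-1)^2/4\right\rfloor+n-\ell\ge m.\tag{4}$$
If $\ell=n$, this follows from the hypothesis on $m$. Otherwise it follows from
$$(\ell-1)^2/4-\ell=(\ell-3)^2/4-2\ge m-n.$$

Let $X$ be a set of $\ell$ consecutive vertices of the blue path. Builder repeatedly draws a new edge inside $X$ whose ends are not joined by a red path of odd length.

A red answer either creates a red odd cycle or merges two components of the red graph that both meet $X$. So there are at most $\ell$ red answers. After $m-n+1$ blue answers, Builder has won.

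It remains to check that he cannot run out of such edges before winning. Suppose that none is left, and fix a bipartition of the red graph. Then every pair of vertices of $X$ in the same part has been drawn, and it is blue. Thus $X$ spans at least
$$\binom{\lfloor\ell/2\rfloor}{2}+\binom{\lceil\ell/2\rceil}{2}=\left\lfloor(\ell-1)^2/4\right\rfloor$$
blue edges. The path has $n-\ell$ further edges. By (4), there is already a blue member of $\mathrm{Con}_{n,m}$.

The total number of rounds is at most
$$\tfrac{11}{4}n+O(1)+(m-n+1)+\ell\le m+\tfrac74n+2\sqrt{m-n+1}+O(1).\qquad∎$$
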